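\documentclass[reqno]{amsart}

\usepackage[margin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\FP}{\mathcal{F}_{\mathbf{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\St}{\Sigma^\infty}
\newcommand{\sma}{\wedge}

\begin{document}

\title[Completion of $G$-spectra by Sylow induction]{Completion of $G$-spectra by Sylow induction, and stable maps between classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Ragnarsson's structure theorems for the completion of a $G$-spectrum at the augmentation ideal of the Burnside ring. They rest on B\'ezout's identity for the indices of Sylow subgroups and one induction over skeleta, and make no use of geometric fixed points. The replacement and decomposition theorems are obtained for all $G$-spectra, bounded below or not.

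We then deduce from the Segal conjecture his splitting of the spectrum of stable maps from $BG$ to the classifying space of a compact Lie group, repairing one step of the original deduction.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $I$ be the augmentation ideal of its Burnside ring $A(G)$. Greenlees--May \cite{GM} attach to each $G$-spectrum $X$ a completion $X \to X^\wedge_I$. In favourable cases this agrees with the map $X \to F(EG_+,X)$; for the sphere spectrum that is the Segal conjecture, proved by Carlsson \cite{Carlsson}. To extract information from such a theorem one has to compute $X^\wedge_I$, and Ragnarsson \cite{R} showed how to do so one prime at a time. The purpose of this paper is to prove his four main theorems more simply.

Write $\F_1$, $\F_p$ and $\FP$ for the families consisting of the trivial subgroup, the $p$-subgroups, and all subgroups of prime power order. For a family $\F$ put $X[\F] = E\F_+ \sma X$, and let $X[\F_p,\F_1]$ be the cofibre of $X[\F_1] \to X[\F_p]$. The first two theorems are stated in \cite{R} for bounded-below spectra. We shall not need that hypothesis.

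\begin{maintheorem}[Replacement theorem] \label{A}
For every $G$-spectrum $X$, the map $X[\FP]^\wedge_I \to X^\wedge_I$ is an equivalence.
\end{maintheorem}

\begin{maintheorem}[Decomposition theorem] \label{B}
Let $X$ be any $G$-spectrum, and form the diagram of maps $X[\F_1]^\wedge_I \to X[\F_p]^\wedge_I$, one for each prime $p$. The natural map from its homotopy colimit to $X[\FP]^\wedge_I$ is an equivalence.
\end{maintheorem}

The third theorem identifies the terms of this diagram.

\begin{maintheorem} \label{C}
Suppose that the $G$-spectrum $X$ is bounded below.
\begin{enumerate}
\item[(a)] The map $X[\F_1] \to X[\F_1]^\wedge_I$ is an equivalence.
\item[(b)] For each prime $p$, the $I$-adic and $p$-adic completions of $X[\F_p,\F_1]$ are equivalent under $X[\F_p,\F_1]$. Completing $X[\F_1] \to X[\F_p] \to X[\F_p,\F_1]$ at $I$ therefore yields a cofibre sequence
\[ X[\F_1] \longrightarrow X[\F_p]^\wedge_I \longrightarrow X[\F_p,\F_1]^\wedge_p \, . \]
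\end{enumerate}
\end{maintheorem}

The application concerns a compact Lie group $K$. Given $H \leq G$ and a homomorphism $\varphi \colon H \to K$ with graph $\Delta$, set $W(H,\varphi) = N_{G\times K}(\Delta)/\Delta$, and write $[H,\varphi]$ for the $(G \times K)$-conjugacy class of the pair. For $H = 1$ this group is $G \times K$.

\begin{maintheorem} \label{D}
If $G$ is finite and $K$ is a compact Lie group, then
\[ F(BG_+,\St BK_+) \simeq \St B(G\times K)_+ \vee \bigvee_p \bigvee_{\substack{[H,\varphi] \\ 1 \neq H \in \F_p}} \bigl(\St BW(H,\varphi)_+\bigr)^\wedge_p \, . \]
\end{maintheorem}

The summands here are $p$-completed suspension spectra, as in the abstract of \cite{R}. The formula displayed in that paper places the completion before the addition of the basepoint, and Remark \ref{rem} shows that it has to be read as above. The same remark shows that the deduction given there appeals to a splitting which need not exist. Proposition \ref{prop:Exchange} replaces that step.

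Ragnarsson proves Theorems \ref{A}--\ref{C} on geometric fixed points. His main input is a theorem of Greenlees (\cite{Greenlees}, quoted as \cite[Theorem 4.1]{R}) computing the geometric fixed points of the completion of a bounded-below spectrum. To apply it he proves that geometric fixed points detect equivalences, determines the image of $I$ under each mark homomorphism, and shows that completion commutes with $X \mapsto X[\F]$. We know of no other proof in the literature, and the recent paper \cite[\S 2]{Nikolaus} computes $I$-adic completions by the same route. None of these four steps is used here. We work from the definition of completion, with one criterion for a completion to vanish (Lemma \ref{lem:Vanish}) and one for a spectrum to be complete (Lemma \ref{lem:Complete}). For Theorem \ref{D} we need in addition, as does \cite{R}, the Segal conjecture and the tom Dieck splitting.

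The ingredients are classical. Combining Sylow indices is the basic device of induction theory \cite{Dress}. It was applied to completed Burnside rings and Mackey functors by Laitinen \cite{Laitinen} and May--McClure \cite{MM}, whose work is the closest in method to ours and contains Lemma \ref{lem:Burnside}. Proving nilpotence over skeleta is familiar from Atiyah--Segal \cite{AS}. Bergsaker--Rognes \cite[\S 1]{BR} suggest, in connection with smash powers, that May--McClure induction could be carried out closer to the spectrum level. Our contribution is to observe that these tools, applied to self-maps of spectra, are all that Theorems \ref{A}--\ref{C} require.

\subsection*{Outline}
Sections \ref{sec:Families} and \ref{sec:Burnside} fix conventions and recall the definition of completion. Theorem \ref{A} is proved in Section \ref{sec:Replacement}, Theorems \ref{B} and \ref{C} in Section \ref{sec:Decomposition}, and Theorem \ref{D} in Section \ref{sec:Maps}.

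\section{Families of subgroups and $G$-spectra} \label{sec:Families}

Our $G$-spectra are indexed on a complete universe, as in \cite{LMS}, and all constructions are derived. An \emph{equivalence} is a map inducing isomorphisms on the groups $\pi_n^H$ for all $n$ and all $H \leq G$; on CW models it is a homotopy equivalence. A $G$-spectrum is \emph{bounded below} if these groups vanish for $n$ sufficiently small. It is \emph{$H$-contractible} if its restriction to $H$ is equivalent to a point.

A \emph{family} $\F$ is a set of subgroups closed under conjugation and passage to subgroups. Its universal space $E\F$ is a $G$-CW complex, determined up to $G$-homotopy equivalence by requiring $E\F^H$ to be contractible for $H \in \F$ and empty otherwise. Any model will do. If two families $\F \subseteq \F'$ contain the same subgroups of $H$, then $E\F \to E\F'$ is an $H$-equivalence, so the cofibre of $X[\F] \to X[\F']$ is $H$-contractible. In particular, the cofibre of $X[\F] \to X$ is $H$-contractible for every $H \in \F$.

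For each prime $p$ we choose a Sylow $p$-subgroup $G_p$, which is trivial for almost all $p$. Since $|G:G_q|$ is the part of $|G|$ prime to $q$, we have
\begin{equation} \label{eq:gcd}
 \gcd_{q} |G:G_q| = 1 \qquad \text{and} \qquad \gcd_{q \neq p} |G:G_q| = |G_p| \, .
\end{equation}

\section{The Burnside ring and completion} \label{sec:Burnside}

The Burnside ring $A(G)$ is the Grothendieck ring of finite $G$-sets, and $I = I(G)$ is the ideal of virtual $G$-sets of cardinality zero. Segal's isomorphism $A(G) \cong \pi_0^G(\Sph)$ is compatible with restriction and sends $[G/H]$ to the composite $\Sph \to G/H_+ \sma \Sph \to \Sph$ of transfer and projection \cite[Chapter V]{LMS}. Smashing with $a \in A(G)$ gives a self-map of each $G$-spectrum, natural in the homotopy category, which we also call $a$.

We recall the construction of \cite{GM}. Let $M(a)$ be the fibre of the map from $\Sph$ to the telescope $\Sph[1/a]$, and put $Y^\wedge_a = F(M(a),Y)$. There is then a fibre sequence
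\begin{equation} \label{eq:tower}
 \operatorname{holim}\bigl(Y \xleftarrow{\,a\,} Y \xleftarrow{\,a\,} \cdots\bigr) \longrightarrow Y \longrightarrow Y^\wedge_a \, .
\end{equation}
The completion $Y^\wedge_I = F(M(a_1)\sma \dots \sma M(a_r),Y)$ is obtained by completing successively at generators $a_1,\dots,a_r$ of $I$, and does not depend on their choice. We call $Y$ \emph{$I$-complete} if $Y \to Y^\wedge_I$ is an equivalence. Three properties follow at once.

\begin{enumerate}
\item[(C1)] Completion preserves cofibre sequences, homotopy pushouts and homotopy limits. Hence $I$-complete spectra are closed under cofibres and homotopy limits.
\item[(C2)] If some $a \in I$ is an equivalence on $Y$, then $Y^\wedge_I \simeq *$.
\item[(C3)] If each $a \in I$ acts nilpotently on each group $\pi_n^H(Y)$, then $Y$ is $I$-complete.
\end{enumerate}

Indeed, (C1) holds for any functor $F(M,-)$. In (C2) the first map in \eqref{eq:tower} is an equivalence, so $Y^\wedge_a \simeq *$, and we may take $a_1 = a$. In (C3) the homotopy groups of the tower in \eqref{eq:tower} have vanishing $\lim$ and $\lim^1$, so each of the $r$ successive completions leaves $Y$ unchanged.

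Taking $a$ to be a prime $p$ gives the usual $p$-completion $Y^\wedge_p \simeq \operatorname{holim}_n Y/p^n$, where $Y/p^n$ is the cofibre of $p^n$. A map becomes an equivalence after $p$-completion exactly when it is an equivalence mod $p$. Recall also that $p^{2n}$ is null on $\Sph/p^n$, and hence on $Y/p^n$.

\section{The replacement theorem} \label{sec:Replacement}

Here is the criterion for a completion to vanish.

\begin{lemma} \label{lem:Vanish}
Let $H_1,\dots,H_s$ be subgroups of $G$ whose indices have greatest common divisor $d$. If $Y$ is $H_i$-contractible for every $i$, and $d$ is an equivalence on $Y$, then $Y^\wedge_I \simeq *$.
\end{lemma}

\begin{proof}
Write $d = \sum n_i |G:H_i|$ with $n_i \in \Z$, so that
\[ a = d - \sum n_i [G/H_i] \]
lies in $I$. The self-map $[G/H_i]$ of $Y$ factors through $(G/H_i)_+ \sma Y \simeq G_+ \sma_{H_i} Y \simeq *$. Thus $a$ acts on $Y$ as $d$, and (C2) applies.
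\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The cofibre of $X[\FP] \to X$ is $G_q$-contractible for every prime $q$. By \eqref{eq:gcd} and Lemma \ref{lem:Vanish}, with $d = 1$, its completion vanishes.
\end{proof}

\section{The decomposition theorem} \label{sec:Decomposition}

The decomposition exists before completion, and it survives because it is essentially finite.

\begin{proof}[Proof of Theorem \ref{B}]
Let $T$ be the homotopy colimit of the maps $E\F_1 \to E\F_p$, that is, the union of their mapping cylinders along $E\F_1$. It is non-equivariantly contractible, and $T^H = \coprod_p E\F_p^H$ for $H \neq 1$. A nontrivial group is a $p$-group for at most one $p$, so $T$ is a model for $E\FP$. Hence $X[\FP]$ is the homotopy colimit of the maps $X[\F_1] \to X[\F_p]$. The maps with $p \nmid |G|$ are equivalences, both before and after completion, and may be omitted from either diagram. What remains is a finite iterated homotopy pushout, which completion preserves by (C1).
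\end{proof}

We turn to the criterion for completeness. This is the only place where a lower bound on homotopy groups is used.

\begin{lemma} \label{lem:Complete}
Let $X$ be bounded below and let $\F$ be a family. Suppose that, for all $a \in I$ and $H \in \F$, some power of $a$ is null as a self-map of the $H$-spectrum $X$. Then $X[\F]$ is $I$-complete.
\end{lemma}

\begin{proof}
Fix $a \in I$ and $L \leq G$. By hypothesis there is an $N$ such that $a^N$ is null on $G/H_+ \sma X \simeq G_+ \sma_H X$ for all $H \in \F$. The skeleta of $E\F$ filter $X[\F]$ by spectra $X_m$, with $X_{-1} = *$ and with $X_m/X_{m-1}$ a wedge of spectra $\Sigma^m G/H_+ \sma X$ for $H \in \F$. By induction on $m$, the element $a^{N(m+1)}$ annihilates $\pi_*^L(X_m)$.

If the homotopy groups of $X$ vanish below degree $c$, then those of $X_m/X_{m-1}$ vanish below degree $m+c$. So $\pi_n^L(X_m) \to \pi_n^L(X[\F])$ is onto for $m \geq n-c$. Thus $a$ acts nilpotently on $\pi_n^L(X[\F])$, and (C3) applies.
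\end{proof}

To apply this to $\F_p$ we need a standard fact about $p$-groups \cite{Laitinen,MM}, whose proof we include.

\begin{lemma} \label{lem:Burnside}
If $P$ is a $p$-group and $a \in I(P)$, then some power of $a$ lies in $pA(P)$.
\end{lemma}

\begin{proof}
Counting the fixed points of subgroups embeds $A(P)$ as a subring of finite index in $C = \prod_{(H)} \Z$, since the table of marks is triangular with nonzero diagonal. For a finite $P$-set $S$ and $H \leq P$ we have $|S^H| \equiv |S| \pmod p$, so $a \in pC$. In the finite abelian group $C/pA(P)$, the class of $a^N$ is therefore divisible by $p^N$. It is also killed by $p$, as $a^N \in A(P)$. For large $N$ it must be zero.
\end{proof}

\begin{proposition} \label{prop:Modp}
Let $X$ be bounded below and let $p$ be a prime.
\begin{enumerate}
\item[(a)] The spectra $X[\F_1]/p^n$ and $X[\F_p]/p^n$ are $I$-complete for all $n \geq 1$.
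\item[(b)] The composite $X[\F_p] \to X \to X^\wedge_I$ is an equivalence mod $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a \in I$ and $H \in \F_p$, Lemma \ref{lem:Burnside} shows that some power of $a$ restricts into $p^{2n}A(H)$, and so is null on the $H$-spectrum $X/p^n$. Applying Lemma \ref{lem:Complete} to $X/p^n$ gives (a).

Modulo $p$, the map in (b) is the composite
\[ X[\F_p]/p \longrightarrow (X[\F_p]/p)^\wedge_I \longrightarrow (X/p)^\wedge_I \, . \]
The first arrow is an equivalence by (a). The cofibre of $X[\F_p]/p \to X/p$ is $G_p$-contractible and is killed by $p^2$, so $|G:G_p|$ is an equivalence on it. By Lemma \ref{lem:Vanish} the second arrow is an equivalence too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Part (a) is Lemma \ref{lem:Complete} for $\F_1$, because $I$ restricts to zero at the trivial subgroup.

For (b) put $Y = X[\F_p,\F_1]$ and consider the maps
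\[ Y^\wedge_I \longrightarrow (Y^\wedge_p)^\wedge_I \longleftarrow Y^\wedge_p \]
under $Y$. By Proposition \ref{prop:Modp}(a) and (C1), each $Y/p^n$ is $I$-complete, and hence so is their homotopy limit $Y^\wedge_p$. Thus the right-hand map is an equivalence.

For $q \neq p$ the families $\F_1$ and $\F_p$ contain the same subgroups of $G_q$, so $Y$ is $G_q$-contractible. The fibre $F(\Sph[1/p],Y)$ of $Y \to Y^\wedge_p$ is then $G_q$-contractible as well, and $p$ is an equivalence on it. By \eqref{eq:gcd} and Lemma \ref{lem:Vanish}, with $d = |G_p|$, its completion vanishes. Thus the left-hand map is an equivalence. The cofibre sequence now follows from (a) and (C1).
\end{proof}

\section{Stable maps between classifying spaces} \label{sec:Maps}

Let $B = B(G,K)$ be the classifying $G$-space for equivariant principal $K$-bundles, and put
\[ X = \St_G B_+ \, , \qquad U = \St BK_+ \, . \]
The universal $K$-bundle, with trivial $G$-action, is classified by a $G$-map $j \colon BK \to B$ which is a non-equivariant equivalence. This identifies the underlying spectrum of $X$ with $U$, and $F(EG_+,X)^G$ with $F(BG_+,U)$. Restriction to the trivial subgroup becomes evaluation at the basepoint of $BG$.

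We quote two results. The first is the Segal conjecture, in the spectrum-level language of \cite{GM}. It is due to Carlsson for $K=1$, and the extensions to finite and compact Lie groups $K$ are due to Lewis--May--McClure and May--Snaith--Zelewski.

\begin{theorem}[\cite{Carlsson,LMM,MSZ}] \label{thm:Segal}
The map $X \to F(EG_+,X)$ extends to an equivalence $X^\wedge_I \simeq F(EG_+,X)$.
\end{theorem}

The second is the tom Dieck splitting, together with the description of its summands for $B$. We write $WH = N_G(H)/H$.

\begin{theorem}[{\cite[V.11]{LMS}, \cite{LMM}}] \label{thm:tomDieck}
For a $G$-CW complex $Z$ there is a natural equivalence
\[ \bigvee_{(H)} \St (EWH \times_{WH} Z^H)_+ \xrightarrow{\ \simeq\ } (\St_G Z_+)^G \, . \]
Its restriction to $\St Z^H_+$ is the canonical map to $(\St_G Z_+)^H$ followed by the transfer from $H$ to $G$. Moreover $EWH \times_{WH} B^H \simeq \coprod_\varphi BW(H,\varphi)$, where $\varphi$ runs over the finitely many $(N_G(H) \times K)$-conjugacy classes of homomorphisms $H \to K$.
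\end{theorem}

Take $Z = E\F_p \times B$. Only $p$-subgroups contribute, and the trivial subgroup contributes $\St B(G \times K)_+ \simeq (BG \sma U) \vee U$. Hence
\begin{equation} \label{eq:split}
 X[\F_p]^G \simeq (BG \sma U) \vee U \vee Q_p \, , \qquad
 Q_p = \bigvee_{\substack{[H,\varphi] \\ 1 \neq H \in \F_p}} \St BW(H,\varphi)_+ \, .
\end{equation}
On the other side, $F(BG_+,U) \simeq U \vee R$, where $R = F(\St BG,U)$ is the fibre of evaluation at the basepoint. We compute $R$ at each prime by cancelling a copy of $U$ from \eqref{eq:split}. The copy to cancel lies inside $Q_p$, and the visible copy then takes its place.

\begin{proposition} \label{prop:Exchange}
If $p$ divides $|G|$, then $R^\wedge_p \simeq (BG \sma U)^\wedge_p \vee (Q_p)^\wedge_p$.
\end{proposition}

\begin{proof}
Let $\rho \colon X[\F_p]^G \to X^G \to U$ be restriction to the trivial subgroup. By Proposition \ref{prop:Modp}(b) and Theorem \ref{thm:Segal}, the map $X[\F_p]^G \to F(BG_+,U)$ is a mod $p$ equivalence over $U$. So $R^\wedge_p$ is the $p$-completed fibre of $\rho$.

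Put $P = G_p$. A point of $E\F_p^P$ and the map $j$ give a map $BK \to Z^P$. Since $P \neq 1$, this induces a map $\sigma \colon U \to Q_p$. Write $\bar\jmath \colon U \to X^G$ for the map induced by $j$. By Theorem \ref{thm:tomDieck}, the composite of $\sigma$ with $Q_p \to X^G$ is $\operatorname{tr}_P^G \operatorname{res}_P^G \bar\jmath = [G/P] \cdot \bar\jmath$. Hence $\rho\sigma$ is multiplication by $|G:P|$, which is prime to $p$.

Now complete all spectra at $p$, so that $\rho\sigma$ is an equivalence, and let $C\sigma$ be the cofibre of $\sigma \colon U \to Q_p$. Then $\sigma$ has a retraction, so $Q_p \simeq U \vee C\sigma$. Also the fibre of $\rho$ is equivalent to the cofibre of $U \xrightarrow{\sigma} Q_p \to X[\F_p]^G$. By \eqref{eq:split} that cofibre is
\[ (BG \sma U) \vee U \vee C\sigma \simeq (BG \sma U) \vee Q_p \, . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
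All wedges below run over the primes dividing $|G|$; for other primes $Q_p$ is trivial. The reduced integral homology groups of $BG$ are finite and killed by $|G|$. Hence $\St BG \simeq \bigvee_p T_p$, where the homotopy groups of $T_p$ are finite $p$-groups. The spectrum $F(T_p,U)$ is $p$-complete because $T_p[1/p] \simeq *$. The spectrum $T_p \sma U$ is $p$-complete because $U$ is connective of finite type, so that its homotopy groups are again finite $p$-groups. All other primes act invertibly on both spectra. Therefore
\[ R \simeq \bigvee_p R^\wedge_p \qquad \text{and} \qquad BG \sma U \simeq \bigvee_p (BG \sma U)^\wedge_p \, . \]
Summing Proposition \ref{prop:Exchange} over $p$ gives
\[ F(BG_+,U) \simeq U \vee R \simeq U \vee (BG \sma U) \vee \bigvee_p (Q_p)^\wedge_p \, . \]
The first two summands make up $\St B(G\times K)_+$, and each $Q_p$ is a finite wedge, which may be completed term by term.
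\end{proof}

We close with the example behind the comments that follow the statement of Theorem \ref{D}.

\begin{remark} \label{rem}
Let $G$ have order $p$ and let $K = 1$, so that $X = \Sph$. Then $I = \Z t$, where $t = p - [G/1]$ and $t^2 = pt$. Thus
\[ \pi_0 F(BG_+,\Sph) = A(G)^\wedge_I = \Z \oplus \Z_p t \, , \]
in agreement with Theorem \ref{D}. Completing the spaces $BW(H,\varphi)$ and only then adding basepoints and suspending would give $\Z \oplus \Z$. So it is the spectra that must be completed.

Next, $\pi_0^G(X[\F_1]) \cong \Z$ maps onto the subgroup generated by $[G/1] = p - t$. Every homomorphism $\Z \oplus \Z_p t \to \Z$ kills $\Z_p t$, and so sends this element to a multiple of $p$. Hence $X[\F_1]^G \to (X^\wedge_I)^G$ has no retraction, although $X[\F_1]^G \to X^G$ does. By Theorem \ref{C}(a), the map of $G$-spectra $X[\F_1] \to X$ cannot have one either. Such a splitting is the hypothesis of \cite[Corollary 6.5(b)]{R}, which is invoked in the proof of \cite[Theorem 7.2]{R}. This is why the exchange of summands in Proposition \ref{prop:Exchange} is needed.
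\end{remark}

\end{document}
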